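# The complexity of matching distances in multiparameter persistence

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the matching distance between two $d$-parameter persistence modules of size $n$ exactly, in expected time $O(n^{4.372})$ for $d=2$ and $O(n^{4d-4+\varepsilon})$ for $d\ge3$. The previous bound for $d=2$ was $O(n^5\log^3n)$, and no polynomial bound had been proved for $d\ge3$. Under the Strong Exponential Time Hypothesis, the exponent $4d-4$ cannot be lowered, even for constant-factor approximation. We also settle the conjecture of Bjerkevik and Lesnick that the $p$-matching distance is computable in polynomial time for fixed $d$. It is true for $p=1$ and $p=\infty$. For every $1<p<\infty$ and $d\ge 2$ it is false, unless FPT = W[1].

## 1. Introduction

We identify a bar $[x,y)$ with the point $(x,y)$. In a partial matching of two barcodes, a matched pair costs its $\ell^p$-distance, and an unmatched bar costs its $\ell^p$-distance to the diagonal. The Wasserstein distance $W_p$ is the minimum, over partial matchings, of the $\ell^p$-norm of these costs. Adding empty bars does not change it.

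The *$p$-matching distance* of two $d$-parameter modules is
$$\operatorname{md}_p(M,N)=\sup_\ell W_p(M\circ\ell,\,N\circ\ell),$$
where $\ell(s)=sv+w$ ranges over the lines with $\min_i v_i=1$. The case $p=\infty$ is the *matching distance* of Cerri et al. [CDFFL]. It is the standard substitute for the interleaving distance, which is NP-hard to compute [BBK].

The modules are given by presentations over a fixed finite field $\mathbb K$, with rational grades and $n$ generators and relations in total.

### Previous results

For $d=2$, Kerber, Lesnick and Oudot [KLO] computed $\operatorname{md}_\infty$ in time $O(n^{8+\omega})$. Here $\omega<2.372$ is an exponent for matrix multiplication [ADVXXZ], which we need over $\mathbb K$ and $\mathbb F_2$. Bjerkevik and Kerber [BK] improved this to expected time $O(n^5\log^3n)$, and noted that their algorithm does not extend to more parameters. To my knowledge this is the best bound to date, and no hardness result is known.

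The case $d\ge3$ is noted as unresolved in [BL] and [BoL, §6.2]. Bjerkevik and Lesnick conjectured that, for fixed $d$, the distance $\operatorname{md}_p$ is exactly computable in polynomial time [BL, Conjecture 1.8(i)].

### New results

**Theorem 1.** Fix $d\ge2$ and $\varepsilon>0$. A Las Vegas algorithm computes $\operatorname{md}_\infty$ exactly. Its expected number of arithmetic operations is $O(n^{2+\omega+\varepsilon})$ for $d=2$ and $O(n^{4d-4+\varepsilon})$ for $d\ge3$.

**Theorem 2.** Fix $d\ge2$ and $\varepsilon>0$. Under the randomized Strong Exponential Time Hypothesis (SETH), no algorithm approximates $\operatorname{md}_\infty$ within a constant factor in time $O(n^{4d-4-\varepsilon})$, even for grades with $O(\log n)$ bits. If $d$ is part of the input, constant-factor approximation is NP-hard.

**Theorem 3.** Fix $d\ge2$.

(a) For $p\in\{1,\infty\}$, the distance $\operatorname{md}_p$ is exactly computable in deterministic polynomial time.

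(b) Fix $1<p<\infty$. Consider computing $\operatorname{md}_p$ within additive error $2^{-b}$, and let $I$ be $b$ plus the bit length of the input. This cannot be done in time $I^{O(1)}$ unless FPT = W[1]. It cannot be done in time $I^{o(\log I)}$ unless the Exponential Time Hypothesis (ETH) fails.

By binary search, (b) also rules out comparing $\operatorname{md}_p$ with a given rational in polynomial time.

Under SETH, Theorems 1 and 2 determine the exponent for all $d\ge3$. For $d=2$ a gap between $4$ and $2+\omega$ remains, which closes if $\omega=2$.

### Methods and credit

The starting point is the key idea of Lesnick and Wright [LW]. An arrangement in the space of lines cuts it into cells, and on each cell all barcodes come from a single *barcode template*. As in [BK], we add hyperplanes that record comparisons with a threshold.

Those papers walk through the cells and pay at least linear time per step. We instead attach a partial template to each simplex of a recursive subdivision. On a simplex met by $k$ hyperplanes, both the persistence computation and the matching problem shrink to matrices of order $O(k)$. The matching part uses the dynamic-inverse technique of Sankowski [S]. Related ways of compressing a graph within an arrangement appear in [EIV] and [BKN].

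Theorem 2 encodes two groups of variables in each translation coordinate, as [BKN] does for the Fréchet distance. Theorem 3(b) uses a recursion modelled on the constructions of parametric shortest paths with many breakpoints [Ca, MS, GR]. Those constructions bound a number of breakpoints. To obtain computational hardness, we make the relevant path costs exact tangents to one parabola and then perturb them.

## 2. Templates

Call the $n$ rows (generators) and columns (relations) of the two presentation matrices *symbols*. Write $(g_1,\dots,g_d)$ for the grade of a symbol $g$. For the line $sv+w$ put
$$u_i(x)=(x-w_i)/v_i=a_ix+c_i .$$
The admissible lines are those with $0<a_i\le1$ and $\max_i a_i=1$. The restriction of a module to the line is presented by the same matrix, with grades
$$f_g=\max_i u_i(g_i).$$
Each $u_i(g_i)$ is linear in $(a,c)$.

Let $G\ge1$ bound the absolute values of the grade coordinates. If $c_i<\max_jc_j-2G$, then raising $c_i$ to that value changes no $f_g$. Adding a constant to all the $c_i$ translates both barcodes. It therefore suffices to maximize over $d$ boxes of dimension
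$$D=2d-2.$$
Box $j$ is given by $a_j=1$, $c_j=0$, and $0\le a_i\le1$, $|c_i|\le2G$ for $i\ne j$. We treat one box at a time and write $z$ for its points.

We use the following standard facts [CEM, DPS, Mal].

**Bruhat decomposition.** A matrix $A$ with ordered rows and columns factors as $A=UPV$, where $U,V$ are invertible upper triangular and $P$ is a partial permutation matrix. Each lower-left submatrix of $P$ has the same rank as the corresponding submatrix of $A$. So $P$ is unique, and it is unchanged when $A$ is multiplied by invertible upper triangular matrices. For a matrix with at most $k$ rows and columns, the factorization takes $O(k^\omega)$ operations.

The *items* of $A$ are the pairs $(g,r)$ with $P_{gr}=1$, the zero rows of $P$, and the zero columns of $P$.

At a point $z$, order the symbols by $f$, breaking ties by a fixed numbering. The *template* at $z$ is the set of items of the two presentation matrices in this order. A pair $(g,r)$ gives the possibly empty bar $[f_g,f_r)$. A lone row $g$ gives $[f_g,\infty)$, and a lone column gives nothing.

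This description of the barcodes holds for any way of breaking ties. Hence $W_p$ is continuous in $z$, which justifies allowing $a_i=0$. The number of infinite bars does not depend on $z$. We assume it is the same for $M$ and $N$, since otherwise the distance is infinite.

For a threshold $\lambda$, consider the $O(n^2)$ functions
$$u_i(g_i)-u_j(h_j)-\theta,\qquad \theta\in\{0,\pm\lambda,\pm2\lambda\}. \tag{1}$$
Label each by its symbols $g,h$. The nonconstant ones define hyperplanes, which we list with repetitions.

The *comparisons* of $g$ with $h$ are the five signs of $f_g-f_h-\theta$. They are determined by the signs of the functions labelled $g,h$. Indeed, $f_g\le f_h+\theta$ holds if and only if for every $i$ there is a $j$ with $u_i(g_i)\le u_j(h_j)+\theta$, and likewise for strict inequality.

**Proof of Theorem 3(a).** Let $p=1$. The hyperplanes with $\theta=0$ cut the box into $O(n^{2D})$ cells. On each closed cell, one template describes the barcodes and every $|f_g-f_h|$ is affine. So every partial matching $\pi$ that matches all infinite bars has an affine cost $c_\pi(z)$. The maximum of $W_1$ on the cell is the value of the linear program
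$$\max\{y: z\in\text{cell},\ y\le c_\pi(z)\text{ for all }\pi\}.$$
Minimum-cost matching is a polynomial-time separation oracle for this program. The ellipsoid method therefore solves it exactly in polynomial time [GLS].

Let $p=\infty$, and write $B(z)$ for the value of $W_\infty$ at $z$. Regard $\lambda$ as a variable. Let $\mathcal A$ be the arrangement in $\mathbb R^{D+1}$ formed by (1) and the facets of the box. The comparisons determine the template, and they determine whether $B(z)\le\lambda$ and whether $B(z)<\lambda$. So the graph of $B$ is a union of faces of $\mathcal A$. It is compact, and therefore
$$\max B\text{ is the }\lambda\text{-coordinate of a vertex of }\mathcal A\text{ on this graph.} \tag{2}$$
Evaluating $B$ at the projections of all vertices over the box takes polynomial time. ∎

## 3. The fast algorithm

We first decide, for a given $\lambda\ge0$, whether $B\le\lambda$ on the whole box.

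### 3.1 A determinant test

Define a graph on the items at $z$. Two items from different modules are adjacent if they have the same form and corresponding symbols have $f$-values within $\lambda$. Put a loop at every lone column, and at every pair $(g,r)$ with $f_r-f_g\le2\lambda$. Then $B(z)\le\lambda$ if and only if the vertices can be covered by disjoint edges and loops.

The number of items does not depend on $z$, so we can place them in a fixed set of *slots*. Take an indeterminate $X_{ij}$ for each ordered pair of slots. Let $T(z)_{ij}=X_{ij}$ if the items in slots $i,j$ are joined by an edge or loop, and let $T(z)_{ij}=0$ otherwise.

Distinct permutations give distinct monomials. So $\det T(z)\neq0$ exactly when the graph has a cover by disjoint directed cycles. Every cycle other than a loop alternates between the modules, so it is even and can be replaced by disjoint edges. Hence
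$$\det T(z)\not\equiv0\iff B(z)\le\lambda .$$
We substitute for the $X_{ij}$, once and for all, independent random elements of a field $\mathbb F$ of characteristic two and sufficiently large size $n^{O(1)}$.

### 3.2 Subdivision

We use the cutting lemma [Cl]. Fix $D$ and a constant $r$. Given a simplex in $\mathbb R^D$ and a list of $k$ hyperplanes, one can in expected time $O(k)$ subdivide the simplex into at most $C_D(r\log r)^D$ simplices, each with interior met by at most $k/r$ of the hyperplanes. The subdivision triangulates the arrangement of a random sample.

Triangulate the box and apply the lemma recursively, until no hyperplane (1) meets the interior of a simplex. From now on simplices are open. The graph is constant on each leaf of this recursion. The leaves are dense in the box and $B$ is continuous, so it suffices to test one point in each leaf.

Call a symbol *quiet* on a simplex $\Delta$ if it labels no hyperplane meeting $\Delta$. The comparisons of a quiet symbol with every other symbol are constant on $\Delta$.

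### 3.3 Partial templates

At each simplex $\Delta$ we choose a point $z\in\Delta$ and an assignment of the items at $z$ to slots. Each item is *frozen* or *live*, and its symbols and slot inherit this status. Every frozen symbol is quiet on $\Delta$. We store only the following data about the live part.

1. The live items and their slots.
2. For each module, a matrix on its live rows and columns. For every $z'\in\Delta$, the template at $z'$ must consist of the frozen items together with the items of these matrices in the order at $z'$.
3. The partition of the live symbols into *classes*. Two live rows of one module are in the same class if they have the same comparisons with every frozen symbol and lie on the same side of it in the order. Columns are treated likewise.
4. The submatrix $W$ of $T(z)^{-1}$ on the live slots.

The data defining a class are constant on $\Delta$ and monotone along the order. This gives the following property.

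(∗) Among the rows of one module, the classes are intervals, and their order relative to each other and to the frozen rows is constant on $\Delta$. The same holds for columns.

At a root everything is live, and the data are computed in $O(n^\omega)$ operations.

**Lemma 4.** Suppose $\Delta$ has $k$ live items. Let $z'\in\Delta'\subseteq\Delta$, and suppose we know which live symbols are quiet on $\Delta'$. In $O(k^\omega)$ operations we can either find that $T(z')$ is singular, or compute the data for $(\Delta',z')$ so that every live item contains a symbol that is not quiet on $\Delta'$.

*Proof.* **Moving the point.** Sort the live symbols at $z'$. Factor each stored matrix as $A=UPV$ in this order. This gives the live items at $z'$.

The *type* of a live item is the set of classes of its symbols. By (∗), the ranks of the lower-left submatrices made of whole classes are constant on $\Delta$. By inclusion–exclusion, so is the number of pairs of each type, and hence the number of lone rows and columns of each type.

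We can therefore give each live item at $z'$ the slot of an item of the same type at $z$. Items of the same type have the same frozen neighbours. Thus $T(z')-T(z)$ is supported on the live slots. Its restriction $E$ to those slots is computable in $O(k^2)$ operations. We have
$$\det T(z')=\det T(z)\cdot\det(\mathrm{Id}+WE).$$
If this is nonzero, the identity
$$T(z')^{-1}=T(z)^{-1}-T(z)^{-1}\bigl(T(z')-T(z)\bigr)T(z')^{-1}$$
shows that the live submatrix of $T(z')^{-1}$ is $(\mathrm{Id}+WE)^{-1}W$.

**Freezing.** Freeze every live item at $z'$ whose symbols are all quiet on $\Delta'$. Restrict the inverse to the remaining slots. Refine the classes using the newly frozen symbols, which takes $O(k^2)$ operations by radix sort.

It remains to shrink $A$. Divide its rows and columns into blocks, namely the new classes and a singleton for each newly frozen symbol. Let $U_1,V_1$ be the block diagonal parts of $U,V$. Then
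$$A=(UU_1^{-1})\,(U_1PV_1)\,(V_1^{-1}V).$$
The outer factors are block upper triangular with identity diagonal blocks. By (∗) for $\Delta'$, they are upper triangular in the order at *every* point of $\Delta'$. So $A$ and $U_1PV_1$ have the same items throughout $\Delta'$.

In $U_1PV_1$, a newly frozen pair is the only nonzero entry in its row and in its column. A newly frozen lone row or column is zero. These items split off in every order. Deleting them gives the matrix required in item 2. ∎

If we meet a singular $T(z)$, we compute the whole graph at $z$ and test it with a matching algorithm, in time $O(n^3)$. Either this certifies $B(z)>\lambda$, or we restart. The subdivision and the slot assignments do not depend on the $X_{ij}$. By the Schwartz–Zippel lemma, each node causes a restart with probability at most $n/|\mathbb F|$, so the expected number of restarts is $O(1)$. If all the matrices are nonsingular, then $B\le\lambda$ everywhere.

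### 3.4 Running time

Let $n_0=O(n^2)$ be the number of hyperplanes. A simplex at depth $j$ meets at most $k=n_0/r^j$ of them. By Lemma 4 it has $O(\min(n,k))$ live items. Processing its children costs $O(\min(n,k)^\omega+k)$.

For large $r$ there are $O(n^{\varepsilon/2}(n_0/k)^D)$ simplices at this depth. Apart from the factor $n^{\varepsilon/2}$, their total cost is

- $O(n^{D+\omega})$ if $k\ge n$;
- $O(n^{2D}k^{\omega-D})=O(n^{2D}+n^{D+\omega})$ if $1\le k\le n$.

There are $O(\log n)$ levels. The exponent $\max(2D,D+\omega)$ equals $2+\omega$ for $d=2$ and $4d-4$ for $d\ge3$.

### 3.5 Finding the exact value

By (2), it suffices to search the $\lambda$-coordinates of the vertices of $\mathcal A$. Every vertex lies in a 2-flat, cut out by $D-1$ of the hyperplanes, on which $\lambda$ is nonconstant. There it is a crossing of two of the $O(n_0)$ induced lines.

In one flat, the crossings with $\lambda$ in a given open interval can be counted, and one of them sampled uniformly, in time $O(n_0\log n_0)$. This is the inversion-counting step of randomized slope selection [Mat]. Over all $O(n_0^{D-1})$ flats, drawing a uniform candidate therefore costs $O(n^{2D}\log n)$.

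Maintain an interval $(\lambda_-,\lambda_+]$ containing $\max B$, initially $(-1,\infty]$. Draw a candidate from its interior, decide whether $\max B$ exceeds it, and shrink the interval. Each round discards a constant fraction of the candidates in expectation. After $O(\log n)$ expected rounds none remain, and then $\max B=\lambda_+$. This proves Theorem 1. ∎

At each level of the subdivision, bit lengths grow by a factor depending only on $d$. For large $r$ the total growth is absorbed in $n^\varepsilon$. So for grades with $O(\log n)$ bits, Theorem 1 also bounds the bit complexity.

## 4. Two tools for the reductions

The first lemma is the standard reduction from paths to matchings. Let $C$ be a finite multiset of finite bars, and let $s,s'$ be two more finite bars. A *chain* is a sequence from $s$ to $s'$ through distinct elements of $C$. Its cost is the $\ell^p$-norm of the $\ell^p$-lengths of its hops.

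**Lemma 5.** $W_p(C\cup\{s\},C\cup\{s'\})$ is at most the minimum cost of a chain. Every matching that leaves no bar unmatched costs at least this minimum.

*Proof.* Given a chain, match each of its points to the next one and every other point to itself. Conversely, follow a bijection from $s$ until it reaches $s'$. This traces a chain. ∎

A *formula* is a minimum of at most $r$ maxima of terms $u_i(x)$, where the $x$ are rationals with $x\ge-Z$. Put $\zeta=\max_iu_i(-Z)$.

**Lemma 6.** For any formulas $P_1,P_2$ there is a presentation with $O(r^2)$ symbols whose barcode on every line is the single, possibly empty, bar
$$\bigl(\max(P_1,\zeta),\ \max(P_1,P_2,\zeta)\bigr).$$

*Proof.* Encode each maximum by a grade $g$. Its $i$th coordinate is the largest argument of $u_i$ in that maximum, or $-Z$ if $u_i$ does not occur. Then $f_g$ is the larger of that maximum and $\zeta$.

Take a generator $e_g$ for each grade $g$ of $P_1$. Impose $e_g=e_{g'}$ at the coordinatewise maximum $g\vee g'$. Impose $e_g=0$ at $g\vee h$ for each grade $h$ of $P_2$. On a line, this module is $\mathbb K$ from $\max(P_1,\zeta)$ until $\max(P_2,\zeta)$, with identity maps, and is zero elsewhere. ∎

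We call the passage from $(P_1,P_2)$ to this bar *flooring*. It does not increase $\ell^\infty$-distances. On points with $P_1\le P_2$ it increases neither $\ell^p$-distances nor bar lengths. Each reduction uses one value of $Z$, large enough that flooring changes nothing on the particular lines used to bound the distance from below.

## 5. Proof of Theorem 2

Take a CNF formula with $\nu$ variables and $m\ge1$ clauses, and an integer $\rho\ge1$. Put $\sigma=1/(16\rho)$. We construct modules with $\operatorname{md}_\infty\ge1/4$ if the formula is satisfiable, and $\operatorname{md}_\infty\le2\sigma$ otherwise. Distances in this section are $\ell^\infty$-distances.

### 5.1 A network of switches

Split the variables evenly into $4d-4$ groups, and let $q=\max(16,2^{\lceil\nu/(4d-4)\rceil})$. We use $2d-2$ real *offsets*: a horizontal offset $h_i$ and a vertical offset $v_i$ for each $2\le i\le d$.

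Assign the groups bijectively to the pairs consisting of an offset and a modulus $Q\in\{q,q+1\}$. For each group, fix a surjection from the residues $\{1,\dots,Q\}$ onto its truth assignments. Integer offsets then define an assignment of all the variables. By the Chinese remainder theorem, every assignment arises from integers with
$$0\le h_i<2q^2,\qquad -2q^2<v_i\le0. \tag{3}$$

There is one *switch* for each clause and group. Number the $J=(4d-4)m$ switches from $1$, with those of each clause consecutive. Put
$$b=q+10,\qquad X=(J+1)(b+100),\qquad R=2q^2+X+100,\qquad R'=R+X .$$
Switch $r$ occupies the square $[0,b]^2$ translated by $r(b+100)$ in both coordinates. Call a residue *bad* for the switch if its partial assignment satisfies no literal of the clause.

In local coordinates, a switch with offset $h_i$ and modulus $Q$ has three parts.

- The *input* consists of $[0,b]\times\{0\}$ and, for each bad $j$, the stem $\{j\}\times[0,1]$ and the pad $[j-\frac12,j+\frac12]\times\{1\}$.
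- The *output* consists of $[0,b]\times\{3\}$ and $\{b\}\times[3,b]$ and, for each bad $j$, the stem $\{j\}\times[2,3]$ and the pad $[j-\frac12,j+\frac12]\times\{2\}$.
- The *sliders* are the segments $\{h_i+Qk\}\times[1,2]$ for integers $|k|\le R'/q+2$. Most of them lie outside the square.

For a vertical offset, exchange the two coordinates.

We now add wires. From the corner $(b,b)$ of each switch, go right by $50$. If the switch is the last of its clause, continue down to the $x$-axis. Otherwise go up by $100$ and right by $50$, reaching the corner $(0,0)$ of the next switch. From the corner $(0,0)$ of the first switch of each clause, go left to the $y$-axis. Finally add the segments $\{0\}\times[50,X]$ and $[50,X]\times\{0\}$, and put $s=(0,50)$ and $s'=(50,0)$.

Everything except the sliders is *fixed* and lies in $[0,X]^2$. The connected components of the fixed part are called *nets*. The clauses form parallel routes from $s$ to $s'$, and on each route the switches are in series. The layout has three properties.

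- Distinct nets are at distance at least $1$. Points of distinct nets that lie outside all squares are more than $10$ apart.
- The sliders of a switch stay at least $100$ away from all other squares.
- Distinct parallel sliders are at least $16$ apart.

Sample every segment at spacing $\sigma$, including its endpoints. Call the resulting point set the *figure* for the given offsets. It has $O(\rho J^2q)$ points.

**Lemma 7.**

(a) If the formula is unsatisfiable and all offsets lie in $[-R',R']$, the figure has a chain with hops of length at most $\sigma$.

(b) Suppose integer offsets encode a satisfying assignment. Let $E$ be the set of points reachable from $s$ by hops shorter than $1/2$. Then $s'\notin E$ and $E\subset[-4,X+4]^2$.

*Proof.* (a) Round the offsets to nearest integers. The resulting assignment falsifies some clause. In every switch of that clause, a slider lies within $1/2$ of a bad residue, so it touches both pads.

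(b) Group the sliders into clusters connected by hops shorter than $1/2$. Parallel sliders are far apart, so a cluster has at most two sliders and diameter less than $3$. This gives the containment.

Suppose a cluster is within distance less than $1/2$ of two nets. Then it is close to a square, so it is a single slider of that square's switch. This slider is at an integer position, and hence must sit at a bad residue. So one can pass between nets only through a switch whose current residue is bad. Each clause has a switch whose current residue is not bad, so $s'\notin E$. ∎

### 5.2 The modules

Let $Y\ge R$ be an integer bounding the absolute coordinates of the figure at zero offsets, and put $L=8YR'/\sigma$. For a line, define
$$h_i=u_i(0)-u_1(0),\qquad v_i=u_i(L)-u_1(L).$$

To a sample point with position $(x,y)$ at zero offsets, assign the pair $(u_1(x),u_1(L+y))$. If the point lies on a slider with offset $h_i$, use $u_i$ in the first entry instead. If it lies on a slider with offset $v_i$, use $u_i$ in the second entry.

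Next *clamp* every pair, by applying $\chi_0$ to its first entry and $\chi_L$ to its second, where
$$\chi_e(y)=\min\Bigl\{\max\bigl\{y,\ \max_{i\ge2}u_i(e-R)\bigr\},\ \min_{i\ge2}u_i(e+R)\Bigr\}.$$
The maps $\chi_e$ are 1-Lipschitz. The clamped entries are formulas with at most $d$ maxima.

Lemma 6 gives a module for each sample point. Let $M$ be the direct sum of all of them except that of $s'$. Let $N$ be the direct sum of all except that of $s$. Then $n=O(\rho d^2J^2q)$.

Call a line *regular* if all its offsets lie in $[-R',R']$. We have $a_i-a_1=(v_i-h_i)/L$, and some $a_j$ equals $1$. So a regular line has $1-a_i\le4R'/L$ for all $i$. Consequently, on a regular line, each unclamped pair is within $\sigma/2$ of the corresponding point of the figure translated by $(u_1(0),u_1(L))$.

**Unsatisfiable case.** On a regular line, Lemma 7(a) gives a chain of unclamped pairs with hops at most $2\sigma$. Clamping and flooring do not lengthen the hops.

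If $h_i>R'$, then $u_i(-R)>u_1(x)$ for all $x\in[0,X]$. If $h_i<-R'$, then $u_i(R)<u_1(x)$ for all such $x$. In both cases clamping gives all fixed points the same first entry. Similarly, if $|v_i|>R'$, all fixed points get the same second entry.

The nets of $s$ and $s'$ both contain a sample point with $y=50$, and both contain one with $x=50$. So on a non-regular line their images share a point, and there is a chain with hops at most $\sigma$. Lemma 5 now gives $\operatorname{md}_\infty\le2\sigma$.

**Satisfiable case.** Choose satisfying offsets as in (3). Take $a_1=1$, $c_1=0$, $c_i=h_i$ and $a_i=1+(v_i-h_i)/L\le1$. This is a regular admissible line with the chosen offsets.

After translating by $(0,-L)$, clamping is the projection onto a rectangle containing $[-99,X+99]^2$. It fixes the pairs belonging to $E$, and any pair that it moves ends up far from them. By Lemma 7(b), every chain has a hop of length at least $1/2-\sigma\ge1/4$. All bars are longer than $2$, so leaving one unmatched costs more than $1$. By Lemma 5, $\operatorname{md}_\infty\ge1/4$.

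**Conclusion.** The ratio between the two cases is $2\rho$, which can be any constant. For fixed $d$ and $\rho$ we have $n=O(m^2\,2^{\nu/(4d-4)})$, and the grades have $O(\log n)$ bits. The instance can be written down in time $\tilde O(n^2)$. An $O(n^{4d-4-\varepsilon})$ approximation algorithm would therefore decide satisfiability in time $2^{(1-\varepsilon')\nu}m^{O(1)}$ for some $\varepsilon'>0$, contradicting SETH. With $d=\nu+1$ the reduction runs in polynomial time, which gives NP-hardness. ∎

## 6. Proof of Theorem 3(b)

We reduce from $k$-Clique, with $k\ge2$, on the vertex set $\{0,\dots,q-1\}$. The instance produced will have $2^{O(k)}q^{O(1)}$ bits.

### 6.1 Programs that read the digits of a parameter

A *program* acts on an integer register $R$, initially $1$. It is a sequence of instructions of two kinds.

- A *payment* costs $\phi(R)+\psi(R)\,t$, where $t$ is a real parameter.
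- An *optional step* may be skipped for free, or taken at a stated price. Taking it adds a stated sign $\sigma=\pm1$ to $R$.

A *run* is a choice of which optional steps to take.

Let $S\ge\max(100,2q,k)$ be an integer exceeding the length of every program below. These lengths do not depend on the prices and payments, and we can take $S=2^{O(k)}q^2$. Every run has $|R|\le S$ throughout. Put $\beta=S^{-10}$ and $r_i=q\beta^{i+1}$.

For weights $1\le w\le S$, define three routines recursively. An omitted weight is $1$.

- $\mathrm{Choose}_h^\sigma(w)$ consists of $q-1$ optional steps of sign $\sigma$. The $j$th has price $(2j-1)w\beta^{2h}$.
- $\mathrm{Add}_h^\sigma(w)$ is the sequence
$$\mathrm{Rem}_{h-1}(2\sigma w\beta^h);\quad \mathrm{Choose}_h^\sigma(w);\quad \mathrm{Rem}_{h-1}(-2\sigma w\beta^h).$$
- $\mathrm{Rem}_h(c)$ first pays $cRt$. Then, for $g=1,\dots,h$ in this order, it performs the *round*
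$$\mathrm{Add}_g^+;\ \text{pay }{-c\beta^gR^2/4};\ \mathrm{Add}_g^-;\ \mathrm{Add}_g^-;\ \text{pay }c\beta^gR^2/4;\ \mathrm{Add}_g^+ .$$

The routine $\mathrm{Add}_h$ has $O(9^hq)$ instructions.

Fix a word $x\in\{0,\dots,q-1\}^i$ with $i\le k$. For $0\le h\le i$ put
$$\tau_h=t-\sum_{g=1}^h x_g\beta^g .$$
A run is *honest* for $x$ if every $\mathrm{Choose}_h$ takes exactly its first $x_h$ steps. The *reduced cost* of a run is its cost minus $w(\tau_h^2-\tau_{h-1}^2)$ for each occurrence of $\mathrm{Choose}_h(w)$.

**Lemma 8.** Let $h\le i$.

(a) The honest run of $\mathrm{Add}_h^\sigma(w)$ adds $\sigma x_h$ to $R$ and has reduced cost $0$. The honest run of $\mathrm{Rem}_h(c)$ preserves $R$ and has reduced cost $cR\tau_h$.

(b) Suppose $|\tau_i|\le r_i$. Every dishonest run of $\mathrm{Add}_h^\sigma(w)$ has reduced cost at least $\beta^{2h}/2$. If $|c|\le S^3\beta^{h+1}$, every dishonest run of $\mathrm{Rem}_h(c)$ has reduced cost at least $\beta^{2h}/4$.

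*Proof.* We use induction in the order $\mathrm{Rem}_0,\mathrm{Add}_1,\mathrm{Rem}_1,\dots$. The case $\mathrm{Rem}_0$ is immediate.

(a) Round $g$ of $\mathrm{Rem}_h(c)$ restores $R$ and has reduced cost
$$-c\beta^g\bigl((R+x_g)^2-(R-x_g)^2\bigr)/4=-cRx_g\beta^g .$$
Together with the first payment, the rounds total $cR\tau_h$.

In $\mathrm{Add}_h$, the two calls to Rem contribute $-2w\beta^hx_h\tau_{h-1}$, and the steps taken cost $w\beta^{2h}x_h^2$. The sum is $w(\tau_h^2-\tau_{h-1}^2)$, which is exactly the amount subtracted.

(b) Downward induction gives $|\tau_g|\le r_g$ for all $g\le i$.

Consider a dishonest run of $\mathrm{Rem}_h(c)$, and let $g$ be its first dishonest round. The part before that round has reduced cost $cR\tau_{g-1}\ge-|c|S^2\beta^g$. The remaining payments outside calls to Add total at least $-|c|\beta^gS^3/2$. All calls to Add have nonnegative reduced cost, and one has reduced cost at least $\beta^{2g}/2$. Since $|c|\le S^3\beta^{g+1}$, the total is at least
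$$\beta^{2g}/2-S^6\beta^{2g+1}\ge\beta^{2g}/4\ge\beta^{2h}/4 .$$

Now consider a dishonest run of $\mathrm{Add}_h$. Suppose one call to Rem is dishonest. It contributes at least $\beta^{2h-2}/4$. The other call contributes at least $-S^3\beta^{2h}$, and Choose contributes at least $-w\tau_h^2\ge-S\beta^{2h}$. The sum exceeds $\beta^{2h}/2$.

Suppose instead that both calls are honest and Choose takes $y$ steps. Put $j=x_h-y$. The reduced cost is at least
$$w\bigl((\tau_h+j\beta^h)^2-\tau_h^2\bigr).$$
If $j\ne0$, this is at least $\beta^{2h}(1-2q\beta)\ge\beta^{2h}/2$. If $j=0$, the steps taken are not the cheapest ones, and the reduced cost is at least $2\beta^{2h}$. ∎

### 6.2 Encoding the clique

We use two families of programs.

**Gap programs, of level $0\le i<k$.** From $[-r_i,r_i]$, remove the $q$ disjoint open intervals of radius $r_{i+1}$ centred at $0,\beta^{i+1},\dots,(q-1)\beta^{i+1}$. This leaves $q+1$ closed *gaps*. For each gap $[y,y']$, take the program
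$$\mathrm{Rem}_i\bigl(-S(y+y')\bigr);\quad\text{pay }Syy' .$$

**Test programs, of level $k$.** For each $1\le g<h\le k$, perform $\mathrm{Add}_g^+$ $q$ times and $\mathrm{Add}_h^+$ once. Then pay $Sr_k^2$ if $R=1+qa+b$ for some edge $ab$ of the graph, and pay $-Sr_k^2$ otherwise.

To each program of level $i$ append $\mathrm{Add}_1^+(w_1),\dots,\mathrm{Add}_i^+(w_i)$. Here $w_h$ is $S$ minus the number of other occurrences of $\mathrm{Choose}_h$ in the completed program. Those other occurrences all have weight $1$, so the total weight of $\mathrm{Choose}_h$ is $S$ for each $h\le i$. The subtracted terms therefore telescope:
$$\text{cost}=\text{reduced cost}+S(\tau_i^2-t^2).$$

Define the *value* of a run to be $t^2+\text{cost}/S$. By Lemma 8(a), honest runs have the following values.

- A gap program has value $(\tau_i-y)(\tau_i-y')$.
- A test program has value $\tau_k^2+r_k^2$ if $x_gx_h$ is an edge, and $\tau_k^2-r_k^2$ otherwise.

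Let $F(t)$ be the minimum value over all runs of all programs. Put $\delta=\beta^{2k+2}/4$.

**Lemma 9.** If the graph has no $k$-clique, then $F\le0$ on $[-r_0,r_0]$. If it has one, then $F(t)\ge\delta$ for some $t\in[-r_0,r_0]$.

*Proof.* Suppose there is no clique, and let $|t|\le r_0$. Choose a word $x$ of maximal length $i\le k$ with $|\tau_i|\le r_i$. If $i<k$, then $\tau_i$ lies in a gap, and the honest run of that gap program has value at most $0$. If $i=k$, then some $x_gx_h$ is not an edge, and the honest run of that test program has value at most $0$.

Now let $x_1,\dots,x_k$ be a clique, and put $t=\sum_gx_g\beta^g$. For every $i\le k$,
$$0\le\tau_i\le(q-1)\beta^{i+1}/(1-\beta)\le r_i-\beta^{i+1}/2. \tag{4}$$
In a program of level $i$, the honest reduced cost is at most $3Sr_i^2$. By Lemma 8, every dishonest reduced cost is at least $\beta^{2i}/4-3Sr_i^2$, which is larger. So honest runs are optimal.

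Each honest test value is $r_k^2\ge\delta$. For $i<k$ we have $\tau_i=x_{i+1}\beta^{i+1}+\tau_{i+1}$. By (4), this is at distance at least $\beta^{i+2}/2$ from every gap of level $i$. So each honest gap value is at least $\beta^{2i+4}/4\ge\delta$. ∎

### 6.3 From programs to barcodes

Consider the directed lattice with vertices $(j,y)\in\mathbb Z^2$, $j\equiv y\pmod2$, and edges $(j,y)\to(j+1,y\pm1)$.

Append free optional steps to every program, at least one each, so that all have the same number of optional steps. Represent a run by a lattice path. For a step of sign $+1$, going up means taking it. For a step of sign $-1$, going down means taking it. The register is then a function of the current vertex. So each payment can be charged to the edges of the next optional step.

Start the programs in one layer, far enough apart that their paths cannot meet. Join a source to their starting vertices, and their final vertices to a sink, by lattice paths of weight zero. In the resulting graph, all source–sink paths have the same number $m$ of edges.

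Multiply all weights by $m/S$, and write the weight of edge $e$ as $\alpha_e+2\lambda_et$. The minimum path weight is $m(F(t)-t^2)$. Choose an integer $A\ge\max_e(\lambda_e^2-\alpha_e)$, and rationals $\mu_e$ with $\mu_e^2$ within $\delta/10$ of $A+\alpha_e-\lambda_e^2$. Writing $\pm$ for an error bound, we get
$$\min_{\text{paths}}\ \sum_{e}\bigl((t+\lambda_e)^2+\mu_e^2\bigr)=m\bigl(F(t)+A\pm\delta/10\bigr). \tag{5}$$

Since $p>1$, we can fix an integer $H\ge2$ with $(2H)^p\ge2(H^p+1)+1$. Then $(jH)^p\ge j(H^p+1)+1$ for all $j\ge2$.

Draw the vertex $(j,y)$ at $(4Hj,L+4y)$, with $L$ a large integer. Divide each edge into four equal pieces by three new points. Let $s,s'$ be the source and sink, and let $C$ be the set of all other points. The points lie in columns spaced $H$ apart.

Call the $p$th power of a cost its *energy*. Points in adjacent columns differ in height by an odd number. They differ by $1$ only if they are consecutive on an edge, because the diagonal lines of the lattice cross only at its vertices. Hence a hop that advances $j\in\mathbb Z$ columns has energy at least $j(H^p+1)+1$, unless it is a forward piece of an edge, which has energy $H^p+1$.

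So chains that trace directed paths have energy $C_0=4m(H^p+1)$. All other chains have energy at least $C_0+1$.

Now let $\eta>0$ be a small rational. On each edge $e$, move the first subdivision point horizontally by $\eta(t+\lambda_e)$, and move the third by $\eta\mu_e$. The two neighbours of a moved point stay fixed. So a displacement $\xi$ changes the energy of a path through that point by
$$(H+\xi)^p+(H-\xi)^p-2H^p=\kappa\xi^2+O_p(\xi^4),\qquad\kappa=p(p-1)H^{p-2}>0 .$$

Choose $\eta$ so small that two things hold for $|t|\le r_0$. First, the error terms along any path total at most $\kappa\eta^2m\delta/10$. Second, every hop energy changes by a factor within $1\pm1/(4C_0+4)$, so that an optimal chain still traces a path. Such an $\eta$ has bit length $2^{O(k)}q^{O(1)}$. Choose $L$ so that all points are farther than $C_0+1$ from the diagonal.

By Lemma 5 and (5), for $|t|\le r_0$,
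$$\Phi(t):=W_p(C\cup\{s\},C\cup\{s'\})^p=C_0+\kappa\eta^2m\bigl(F(t)+A\pm\delta/5\bigr). \tag{6}$$

### 6.4 From barcodes to modules

Represent a point $(x,y)$ that does not depend on $t$ by the formulas $(u_1(x),u_1(y))$. Represent a moving point $(x+\eta t,y)$ by
$$\Bigl(\min\bigl\{\max\{u_1(x-\eta r_0),\,u_2(x)\},\ u_1(x+\eta r_0)\bigr\},\ \ u_1(y)\Bigr).$$
On every line, the first entry is at most the second. Use Lemma 6 and direct sums to build $M_0$ from $C\cup\{s\}$ and $N$ from $C\cup\{s'\}$.

Let $Y$ bound the absolute values of all arguments of the $u_i$ above, and take an integer $K\ge8mpY$. Form $M$ by adding to $M_0$ two *ballast* summands, given by the formulas
$$\bigl(u_i(Z'),\,u_i(Z'+2K)\bigr),\qquad i=1,2.$$
Here $Z'>Y+2$ is an integer with $(Z'-Y-2)^p>4K^p+C_0+1$.

**Lemma 10.** $\operatorname{md}_p(M,N)^p=4K^p+\max_{|t|\le r_0}\Phi(t)$.

*Proof.* For the lower bound, take all $a_i=1$, take $c_2=\eta t$, and set the other $c_i$ to $0$. The barcodes are those in (6), together with two ballast bars of length $2K$. By the choice of $Z'$, an optimal matching leaves the ballast unmatched. This costs energy $4K^p$, so $W_p^p=4K^p+\Phi(t)$.

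For the upper bound, take any line. Put $\gamma=1-\min(a_1,a_2)$, and let $t$ be the point of $[-r_0,r_0]$ nearest to $(c_2-c_1)/\eta$.

If we set $a_1=a_2=1$ and keep $c$, the formulas give the configuration in (6), translated by $(c_1,c_1)$. Take an optimal chain there. It has $4m$ hops. Restoring $a_1,a_2$ moves each coordinate by at most $\gamma Y$. Each of the $8m$ coordinate differences along the chain starts at most $2Y$ in absolute value and changes by at most $2\gamma Y$. So the energy grows by at most
$$8m\cdot p(4Y)^{p-1}\cdot2\gamma Y=4mp(4Y)^p\gamma\le2K^p\gamma .$$
Flooring does not increase it.

Leaving the ballast unmatched costs energy at most $2K^p(a_1^p+a_2^p)\le4K^p-2K^p\gamma$. The total is at most $4K^p+\Phi(t)$. ∎

### 6.5 Conclusion

Let $E_0=4K^p+C_0+\kappa\eta^2mA$. Lemma 9, (6) and Lemma 10 give
$$\operatorname{md}_p^p\ \ge\ E_0+\tfrac45\kappa\eta^2m\delta\quad\text{if the graph has a }k\text{-clique},$$
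$$\operatorname{md}_p^p\ \le\ E_0+\tfrac15\kappa\eta^2m\delta\quad\text{otherwise.}$$
The construction time, and the number of bits of precision needed to separate the two cases, are both $2^{O(k)}q^{O(1)}$.

Evaluating the threshold requires digits of $p$. If $p$ is irrational, the assumed algorithm supplies them, because the module with formulas $(u_1(0),u_1(2))$ has distance $2^{1/p}$ from the zero module.

An $I^{O(1)}$ algorithm would thus solve $k$-Clique in time $2^{O(k)}q^{O(1)}$, giving FPT = W[1].

For the last claim, take a 3-colouring instance on $\nu$ vertices. Split its vertices into $k=\lceil\sqrt\nu\rceil$ groups of size at most $k$. Form a graph whose vertices are the proper colourings of single groups, joining compatible colourings of different groups. It has $q\le k3^k$ vertices, and it has a $k$-clique exactly when the instance is 3-colourable. Our reduction gives $I=2^{O(\sqrt\nu)}$. An $I^{o(\log I)}$ algorithm would then decide 3-colourability in time $2^{o(\nu)}$, contradicting ETH. ∎

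## References

- [ADVXXZ] J. Alman, R. Duan, V. Vassilevska Williams, Y. Xu, Z. Xu, R. Zhou. More asymmetry yields faster matrix multiplication. SODA 2025.
- [BBK] H. Bjerkevik, M. Botnan, M. Kerber. Computing the interleaving distance is NP-hard. arXiv:1811.09165.
- [BK] H. Bjerkevik, M. Kerber. Asymptotic improvements on the exact matching distance for 2-parameter persistence. arXiv:2111.10303.
- [BKN] K. Bringmann, M. Künnemann, A. Nusser. Fréchet distance under translation: conditional hardness and an algorithm via offline dynamic grid reachability. arXiv:1810.10982.
- [BL] H. Bjerkevik, M. Lesnick. $\ell^p$-distances on multiparameter persistence modules. arXiv:2106.13589.
- [BoL] M. Botnan, M. Lesnick. An introduction to multiparameter persistence. arXiv:2203.14289.
- [Ca] P. Carstensen. The complexity of some problems in parametric linear and combinatorial programming. PhD thesis, University of Michigan, 1983.
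- [CDFFL] A. Cerri, B. Di Fabio, M. Ferri, P. Frosini, C. Landi. Betti numbers in multidimensional persistent homology are stable functions. Math. Methods Appl. Sci. 36 (2013).
- [CEM] D. Cohen-Steiner, H. Edelsbrunner, D. Morozov. Vines and vineyards by updating persistence in linear time. SoCG 2006.
- [Cl] K. Clarkson. New applications of random sampling in computational geometry. Discrete Comput. Geom. 2 (1987).
- [DPS] J.-G. Dumas, C. Pernet, Z. Sultan. Computing the rank profile matrix. arXiv:1501.05239.
- [EIV] A. Efrat, P. Indyk, S. Venkatasubramanian. Pattern matching for sets of segments. arXiv:cs/0009013.
- [GLS] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
- [GR] K. Gajjar, J. Radhakrishnan. Parametric shortest paths in planar graphs. arXiv:1811.05115.
- [KLO] M. Kerber, M. Lesnick, S. Oudot. Exact computation of the matching distance on 2-parameter persistence modules. arXiv:1812.09085.
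- [LW] M. Lesnick, M. Wright. Interactive visualization of 2-D persistence modules. arXiv:1512.00180.
- [Mal] G. Malaschonok. Fast generalized Bruhat decomposition. CASC 2010.
- [Mat] J. Matoušek. Randomized optimal algorithm for slope selection. Inform. Process. Lett. 39 (1991).
- [MS] K. Mulmuley, P. Shah. A lower bound for the shortest path problem. J. Comput. Syst. Sci. 63 (2001).
- [S] P. Sankowski. Dynamic transitive closure via dynamic matrix inverse. FOCS 2004.
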